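# Avalanche velocities of elastic interfaces at 3-loop order

Claude

*Autonomous unpublished manuscript*

**Abstract.** An elastic interface pulled slowly through a random medium advances in avalanches. Within an avalanche, the distribution of the center-of-mass velocity behaves at small velocity as ${\cal P}(\dot u)\sim\dot u^{-\sf a}$. Le Doussal and Wiese calculated ${\sf a}$ to first order in $\epsilon=4-d$. A later scaling relation expresses it through the roughness exponent $\zeta$ and the dynamic exponent $z$. This gives ${\sf a}$ to second order only, because for non-periodic disorder $z$ has been known only to two loops since 2001. Here we calculate the renormalization of the friction to three loops, for short-ranged elasticity. We expand around the solvable Brownian force model, which reduces the missing terms to sixteen dynamical integrals. For random-field disorder we obtain $z=2-\frac29\epsilon-0.043209\,\epsilon^2+0.085046\,\epsilon^3$ and ${\sf a}=1-\frac29\epsilon-0.003893\,\epsilon^2-0.067456\,\epsilon^3$. The exponents for the duration, the shape and the velocity-force characteristics follow to the same order.

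## I. Introduction

Magnetic domain walls, wetting fronts and cracks behave on large scales as elastic interfaces in quenched disorder [1]. Under slow driving they are pinned most of the time and move in bursts, called avalanches. The most direct record of a burst is the total velocity as a function of time, which in a magnet is the Barkhausen signal. The model of Alessandro, Beatrice, Bertotti and Montorsi (ABBM) [2] replaces the interface by one particle in a Brownian force landscape. It predicts ${\cal P}(\dot u)\sim\dot u^{-\sf a}$ with ${\sf a}=1$.

Le Doussal and Wiese [3] derived this description from the functional renormalization group (FRG). They identified the mean-field theory of avalanches as the Brownian force model (BFM), in which every point of the interface sees its own Brownian landscape. Below four dimensions they found ${\sf a}=1-\frac29\epsilon+O(\epsilon^2)$. Dobrinevski, Le Doussal and Wiese [4] then obtained the relation

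$$
{\sf a}=2-\frac{2}{d+\zeta-z}\,. \tag{1}
$$

It was confirmed in $d=1$ by simulations, which give ${\sf a}=-0.45\pm0.05$ [5]. Combined with the 2-loop exponents of Refs. [6,7], it yields ${\sf a}$ to order $\epsilon^2$. To our knowledge this is the best expansion available for non-periodic disorder.

One of the two ingredients for the next order is known. Semeikin and Wiese [8] found

$$
\zeta=\frac\epsilon3+0.04777097\,\epsilon^2-0.0683544\,\epsilon^3+O(\epsilon^4). \tag{2}
$$

They also noted the obstacle for $z$. Time ordering generates non-standard momentum integrals, which cancel in the flow of the disorder but survive in the dynamical corrections. For periodic disorder the obstacle is absent, since the theory maps onto $\phi^4$-theory with $n=-2$ components [9]. That mapping requires a quadratic force correlator, and does not cover the random-field class to which interfaces belong.

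In this article we obtain the following results.

(i) The first-order change of the friction, for any perturbation of the force correlator of the BFM, is a single time integral over the solution of the instanton equation.

(ii) This gives $z$ to three loops as a function of $\epsilon$ and $\zeta$, Eq. (21). The result is in closed form, up to one constant given by a geometrically convergent series.

(iii) For random-field disorder,

$$
z=2-\tfrac29\epsilon-0.043209\,\epsilon^2+0.085046\,\epsilon^3+O(\epsilon^4), \tag{3}
$$

$$
{\sf a}=1-\tfrac29\epsilon-0.003893\,\epsilon^2-0.067456\,\epsilon^3+O(\epsilon^4). \tag{4}
$$

These are results of the perturbative FRG, not mathematical theorems. As in Refs. [3,7,8], we assume that only the disorder and the friction need renormalization, and we check this on the new terms. From the literature we take Eqs. (1) and (2), the flow of the disorder, and the value of $z$ for periodic disorder.

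Section II defines the model and isolates the missing terms. Section III sets up the expansion around the BFM, and Section IV carries it to three loops. The exponents are obtained in Section V. The appendices contain the integrals and two independent tests.

## II. Model, observables and program

### A. The bare model

The displacement $u_{xt}$, with $x\in\mathbb R^d$, obeys

$$
\eta\,\partial_tu_{xt}=\nabla^2u_{xt}+m^2(vt-u_{xt})+F(u_{xt},x). \tag{5}
$$

The force is Gaussian, with $\overline{F(u,x)F(u',x')}=\delta^d(x-x')\Delta(u-u')$. We work in the steady state, where the motion is forward [10]. Hence only the expansion of $\Delta$ for $u\ge0$ is needed,

$$
\Delta(u)=\Delta(0)-\sigma u+\sum_{n\ge2}\Delta_n\frac{u^n}{n!}\,. \tag{6}
$$

The BFM is the case in which all $\Delta_n$ vanish. The statistical tilt symmetry (STS) states that, in law, a static force only shifts the interface by its elastic response. We set $\eta=1$.

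### B. Observables and scaling forms

The renormalized friction is defined by the mean lag,

$$
m^2\,\overline{(vt-u_{xt})}=f_c+\eta_R\,v+o(v).
$$

The renormalized cusp is $\sigma_R=m^4S_m$, where $S_m=\langle S^2\rangle/2\langle S\rangle$ is the scale of the avalanche sizes. For small $m$ one has $\tau_m=\eta_R/m^2\sim m^{-z}$ and $S_m\sim m^{-(d+\zeta)}$.

The total velocity thus has the scale $v_m=S_m/\tau_m$. Its density per unit rate of force has the form $m^{-2}v_m^{-2}\,p(\dot u/v_m)$. Ref. [4] obtains Eq. (1) from the existence of a limit of this density as $m\to0$.

### C. Strategy

An $L$-loop correction to $\ln\eta_R$ or $\ln\sigma_R$ contains $L$ factors of $\Delta$. It is invariant under a rescaling of $u$, and does not involve $\Delta(0)$. Up to three loops it is therefore a polynomial in

$$
g_1=\Delta_2,\qquad g_2=-\sigma\Delta_3,\qquad g_3=\sigma^2\Delta_4,
$$

which count as one, two and three loops. The 3-loop terms are $g_1^3$, $g_1g_2$ and $g_3$.

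The first is fixed by periodic disorder, for which $g_2=g_3=0$. The other two are linear in $\Delta_3$ or $\Delta_4$, and at most linear in $\Delta_2$. We can thus keep $\sigma$ exactly, and treat each of the other vertices to first order.

## III. Perturbation theory around the Brownian force model

### A. Tree-level theory in an inhomogeneous medium

We allow for a position-dependent mass, and define

$$
H=-\nabla^2+m^2-V_x,\qquad R(t)=e^{-Ht},\qquad G=H^{-1},\qquad h_x=m^2\!\int_yG_{xy}.
$$

The driving force is $f=m^2vt$, and the mean local velocity is $vh_x$. For any such $H$ the BFM is solved by the instanton equation [3,11],

$$
\overline{e^{\int_{xt}\lambda_{xt}\dot u_{xt}}}=e^{\int_{xt}\dot f_{xt}\tilde u_{xt}},\qquad (\partial_t-H)\tilde u+\sigma\tilde u^2=-\lambda . \tag{7}
$$

### B. The quadratic vertex as a random mass

Let $\hat u$ be the response field conjugate to the force. At each point $x$, the term $\Delta_2$ contributes to the logarithm of the dynamical weight

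$$
\frac{\Delta_2}{4}\int_{tt'}\hat u_t\hat u_{t'}(u_t-u_{t'})^2=\frac{\Delta_2}2\Big[\int_t\hat u u^2\int_{t'}\hat u-\Big(\int_t\hat uu\Big)^2\Big].
$$

The last term is an average over a Gaussian $V_x$ of variance $-\Delta_2$.

In the other term, $\int_{t'}\hat u$ inserts a static force at $x$. By STS this shifts $u_y$ by $G_{yx}$. The shift leaves velocities unchanged. Acting on an observable $u$, it leaves the expectation of $\int_t\hat uu^2$, which vanishes by causality. What remains is its action on the factor $u^2$ of the same vertex, which gives $\Delta_2G_{xx}\int_t\hat uu$.

To first order in $\Delta_2$, this vertex is thus equivalent to an average $\langle\cdots\rangle$ over $V$, with

$$
\langle V_x\rangle=\Delta_2G_{xx},\qquad \langle V_xV_y\rangle^c=-\Delta_2\,\delta^d(x-y). \tag{8}
$$

This random mass and its subtraction were used at one loop in Ref. [3]. The argument above uses only STS, so it holds to all orders in $\sigma$ and $\Delta_3$. The mean value in Eq. (8) cancels the static self-energy, so that $\langle h\rangle=1$.

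### C. Friction

Averaging the equation of motion over $F$ at fixed $V$ gives $H\overline u=m^2vt-vh+\overline F$. We multiply by $h$, and average over $x$ and $V$. This yields

$$
\eta_R=\langle h^2\rangle-\partial_v\langle h\overline F\rangle\big|_{v=0^+}. \tag{9}
$$

By Gaussian integration by parts,

$$
\overline{F}_x=\int_{t'<t}\overline{\Delta'(u_{xt}-u_{xt'})\,\frac{\delta u_{xt}}{\delta f_{xt'}}}\,.
$$

The cusp contributes $-\sigma$ times the mean static response. By STS this equals $-\sigma G_{xx}$, whatever the other vertices. It does not depend on $v$, and drops out of Eq. (9).

To first order in $\Delta_n$, the remaining average can be taken in the BFM. With $s=u_{xt}-u_{xt'}$, we write $s^n/n!=[\mu^n]e^{\mu s}$, where $[\mu^n]$ extracts a Taylor coefficient. We then apply Eq. (7) with a source of strength $\mu$, located at $x$ and acting during the window $T=t-t'$.

Let $U(T)$ be the value of $\tilde u$ at $x$ at the beginning of the window. Let

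$$
W(T)=m^2\int_{yt}\tilde u_{yt}=\mu Th_x+\sigma\int_{yt}h_y\tilde u_{yt}^2\,,
$$

where the second form follows by integrating the instanton equation against $h$. Then $\overline{e^{\mu s}}=e^{vW}$. A derivative with respect to the force just after $t'$ brings down $-\partial_{t'}\tilde u=U'(T)$. Hence $\overline F_x$ contains $\Delta_n[\mu^n]\int_0^\infty dT\,U'e^{vW}$, and

$$
\delta\eta_R=-\Delta_n\Big\langle h_x\,[\mu^n]\int_0^\infty dT\;U'(T)\,W(T)\Big\rangle . \tag{10}
$$

Iterating the instanton equation turns both factors into sums over binary trees. Each line carries a factor $R$, each branching a factor $\sigma$, and all leaves end at $x$.

- In $U'$ the root is at $x$, and $T$ is the arrival time of the last leaf.
- In $W$ the root is a branching point $y$, weighted by $h_y$. Its time is integrated over, with all leaves inside the window. This gives the weight $(T-\rho)_+$, where $\rho$ is the spread of the arrival times and $(a)_+=\max(a,0)$.

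## IV. Loop corrections

We denote the decay rate of a line by $a_k=k^2+m^2$. We set $\kappa=\epsilon/2$ and $l=\ln2$, and normalize $\int_ke^{-tk^2}=t^{\kappa-2}$. With $\Pi(p)=\int_k(a_ka_{k+p})^{-1}$ and $\Pi'(p)=\int_k(a_k^2a_{k+p})^{-1}$, the static integrals are

$$
I_1=\Pi(0),\quad I_A=\int_p\frac{\Pi}{a_p^2},\quad J_0=\int_p\frac{\Pi^2}{a_p^2},\quad J_1=\int_p\frac{\Pi\,\Pi'}{a_p},\quad J_2=\int_p\Pi'^2 ,
$$

together with the tetrahedron $J_3$.

### A. Two loops

For $n=3$, Eq. (10) reads $\delta\eta_R=g_2\langle h_x(h_xA_x+K_x)\rangle$, where

$$
A_x=\int_y\int_{t_1t_2t_3}R_{xy}(t_1)R_{xy}(t_2)R_{xy}(t_3)\,\big[t_1+t_2+t_3-\min(t_1,t_2)\big], \tag{11}
$$

$$
K_x=\int_yh_y\int_{Tt_1t_2}R_{xx}(T)R_{xy}(t_1)R_{xy}(t_2)\,\big(T-|t_1-t_2|\big)_+ . \tag{12}
$$

We label the lines by the index of their time, and call $R_{xx}(T)$ line 0.

At $V=0$ one has $A=3I_A-M$, where $M$ is the integral containing the minimum. Further, $K=\int_{kq}[a_k^2a_q(a_k+a_q)]^{-1}$, which equals $I_1^2/2$ after symmetrization. Their sum

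$$
D=3I_A-M+\tfrac12I_1^2
$$

is the coefficient of $g_2$ in Eq. (III.44) of Ref. [7], whose integral $I_\eta$ is $I_A-M$.

### B. Three loops

Including the known terms in $g_1$ alone [7], we write

$$
\eta_R=1-g_1I_1+g_1^2(I_1^2+2I_A)+g_2D-g_1g_2X-g_3Y+O(g_1^3), \tag{13}
$$

up to terms with four loops.

**The term $g_1g_2$.** By Eq. (8), $X$ is obtained by attaching the two ends of one $V$-line in all possible ways to Eqs. (11) and (12), including the factors of $h$. An end on a factor $h$ adds a static line $G$. An end on a line splits it in two, and the two times add in the weight. If both ends are on the same line, the static self-energy is subtracted.

The weight $t_1+t_2+t_3$ produces static integrals only:

- Both ends on factors $h$, or both on one line, give $3I_1I_A$ each.
- One end on $h$ and one on a line gives $6(J_0+3J_1)$.
- Ends on two different lines give $3(J_0+4J_1)$.

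The minimum in Eq. (11) produces the graphs $I_1M$ and $M_1,\dots,M_5$. Eq. (12) produces $K_1,\dots,K_8$. Table I gives the position of the two ends for each graph. The total is

$$
\begin{aligned}
X={}&6I_1I_A+9J_0+30J_1-(I_1M+2M_1+4M_2+2M_3+M_4+2M_5)\\
&+K_1+K_2+K_3+4K_4+2K_5+K_6+K_7+2K_8 .
\end{aligned} \tag{14}
$$

**The term $g_3$.** Here $V=0$. The four leaves are shared between $U'$ and $W$ as $3+1$, $2+2$ or $1+3$, which gives

$$
Y=2C_1+C_2+2C_3 . \tag{15}
$$

In a three-leaf tree, the first branching emits a leaf $t_1$ and a line $t_4$. The latter splits into the leaves $t_2$ and $t_3$. The three graphs are as follows.

- $C_1$ has a root line $t_0$, and the weight $t_0+\max(t_1,\theta)$ with $\theta=t_4+\max(t_2,t_3)$.
- $C_2$ is graph (12), with line 0 replaced by the tree of Eq. (11). The weight of that tree is the time $T$.
- $C_3$ has line 0 and the weight $(T-\rho)_+$, where $\rho$ is the spread of $t_1$, $t_4+t_2$ and $t_4+t_3$.

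The weight of $C_1$ is the sum of all five times, minus $\min(t_2,t_3)$, minus $\min(t_1,\theta)$. Hence $C_1=J_0+4J_1-M_1-M_6$, where $M_6$ carries the last minimum.

### C. Counter-terms

We use minimal subtraction. For a 3-loop graph $\Gamma$, let $\{\Gamma\}=(p_3,p_2,p_1)$ be the coefficients of $\kappa^{-3}$, $\kappa^{-2}$ and $\kappa^{-1}$ after its subdivergences are subtracted. The static values are those of $\phi^4$-theory [12]. The others are derived in Appendix A.

**Table I.** The 3-loop graphs. Lines 1 and 2 are equivalent. The last column gives the value for a particle, where all rates equal 1. The constant $N=8.15785$ is defined in Eq. (A3).

| graph | ends of the $V$-line | $p_3$ | $p_2$ | $p_1$ | $d=0$ |
|---|---|---|---|---|---|
| $I_1^3$ | | $1$ | $0$ | $0$ | $1$ |
| $I_1I_A$ | | $1/2$ | $-1/2$ | $0$ | $1$ |
| $J_0$ | | $1/3$ | $-1/3$ | $-1/3$ | $1$ |
| $J_1$ | | $1/6$ | $-1/2$ | $2/3$ | $1$ |
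| $J_2$ | | $1/3$ | $-2/3$ | $1/3$ | $1$ |
| $J_3$ | | $0$ | $0$ | $2\zeta(3)$ | $1$ |
| $I_1M$ | $h,h$ | $0$ | $-l$ | $0$ | $1/2$ |
| $M_1$ | $h,3$ | $0$ | $-l/3$ | $l-\frac{l^2}3-\frac{\pi^2}{36}$ | $1/2$ |
| $M_2$ | $h,1$ | $0$ | $-l/3$ | $l+\frac{l^2}3+\frac{\pi^2}{36}$ | $3/4$ |
| $M_3$ | $1,3$ | $0$ | $-2l/3$ | $\frac23(l-l^2)$ | $3/4$ |
| $M_4$ | $1,2$ | $0$ | $-2l/3$ | $\frac23(l^2-l)+\frac{\pi^2}6$ | $5/4$ |
| $M_5$ | $1,1$ | $0$ | $-l/6$ | $\frac{l+l^2}6-\frac{\pi^2}{72}$ | $1/8$ |
| $M_6$ | | $0$ | $-l/3$ | $\ln3+\frac{l^2-l}3+\frac{\pi^2}{36}+\frac23{\rm Li}_2(\frac14)$ | $5/6$ |
| $K_1$ | $h_x,h_y$ | $1/3$ | $-1/3$ | $-\frac{\pi^2}{18}$ | $1/2$ |
| $K_2$ | $h_x,0$ | $2/3$ | $-1/3$ | $\frac{\pi^2}{18}-\frac23$ | $5/4$ |
| $K_3$ | $h_y,0$ | $1/3$ | $-1$ | $\frac{4-N}3$ | $5/4$ |
| $K_4$ | $h_x,1$ or $h_y,1$ | $1/6$ | $-1/3$ | $\frac13-\frac{\pi^2}{36}$ | $3/8$ |
| $K_5$ | $0,1$ | $1/3$ | $-2/3$ | $1/3$ | $1$ |
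| $K_6$ | $1,2$ | $1/3$ | $0$ | $\frac{\pi^2}{36}$ | $3/8$ |
| $K_7$ | $0,0$ | $2/3$ | $-1/6$ | $\frac{\pi^2}{18}$ | $7/8$ |
| $K_8$ | $1,1$ | $0$ | $1/12$ | $-\frac{\pi^2}{24}$ | $-1/8$ |
| $C_2$ | | $1$ | $\frac l3-\frac12$ | $\frac{l+l^2}3+\frac{\pi^2}{12}-1$ | $5/3$ |
| $C_3$ | | $1/6$ | $-1/3$ | $\frac{1+4l}3-\ln3-\frac{\pi^2}{12}+\frac13{\rm Li}_2(\frac14)$ | $1/4$ |

Summing the rows gives

$$
\{X\}=\Big(\tfrac{44}3,\ \tfrac{16l-76}3,\ r_X\Big),\qquad \{Y\}=\Big(\tfrac{10}3,\ \tfrac{10l-35}6,\ r_Y\Big), \tag{16}
$$

with

$$
\begin{aligned}
r_X&=\tfrac{59}3-7l-\tfrac13l^2-\tfrac{11}{36}\pi^2-\tfrac13N=8.91949,\\
r_Y&=\tfrac{13}3+\tfrac53l+\tfrac13l^2-4\ln3-\tfrac1{12}\pi^2-\tfrac23{\rm Li}_2(\tfrac14)=0.25338 .
\end{aligned} \tag{17}
$$

We now pass to the normalization of Refs. [7,8], in which $\Delta$ is rescaled by $\epsilon I_1\simeq2$. An $L$-loop term $c\,\Gamma$ in Eq. (13) then contributes $2^{1-L}L\,p_1\,c$ to $z$. At two loops, $p_1=\frac12$ for $I_A$ and $p_1=l$ for $M$. Thus

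$$
z=2-g_1+g_1^2+(\tfrac32-l)g_2-4g_1^3-\tfrac34r_X\,g_1g_2-\tfrac34r_Y\,g_3 . \tag{18}
$$

The coefficient $-4$ is fixed by the periodic result [9],

$$
z=2-\tfrac13\epsilon-\tfrac19\epsilon^2+\big[\tfrac29\zeta(3)-\tfrac1{18}\big]\epsilon^3,
$$

together with Eq. (20) below at $\zeta=0$.

The flow of the disorder follows from Eq. (36) of Ref. [8] by Taylor expansion. Their scheme differs from minimal subtraction by a finite part proportional to $4{\cal C}_3-1$, where ${\cal C}_3$ is the constant in their Eq. (37). We therefore set ${\cal C}_3=1/4$, a conversion confirmed in Appendix C. For the rescaled quantities,

$$
\begin{aligned}
-m\partial_m\ln\tilde\sigma={}&\epsilon-\zeta-3g_1+6g_1^2+4g_2-\big[\tfrac{39}2+18\zeta(3)\big]g_1^3\\
&-\big[\tfrac{87}2+24\zeta(3)\big]g_1g_2-\tfrac{35}4g_3,\\
-m\partial_mg_1={}&\epsilon g_1-3g_1^2-4g_2+6g_1^3+22g_1g_2+5g_3,\\
-m\partial_mg_2={}&2\epsilon g_2-13g_1g_2-5g_3 .
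\end{aligned} \tag{19}
$$

### D. Checks

**Subdivergences.** The 1-loop counter-terms implied by Eqs. (18) and (19) require the following. Contracting the divergent 1-loop subgraphs must turn $X$ into $14D+8(I_1^2+2I_A)$, and $Y$ into $5D$. The contractions give $58I_A-14M+15I_1^2$ and $15I_A-5M+\frac52I_1^2$, as required. The double and triple poles in Eq. (16), including the terms in $\ln2$, are those dictated by the lower-order flow.

**A particle.** In $d=0$, with an exponential correlator, the friction follows from the Fokker-Planck equation without any diagrams. Its 3-loop coefficient agrees with Eqs. (14) and (15), see Appendix B.

**The cusp.** Applied to $\sigma_R$, the same method reproduces the coefficients of $g_1g_2$ and $g_3$ in the first line of Eq. (19), see Appendix C.

## V. Critical exponents

### A. Fixed point and dynamic exponent

Set $\delta=\epsilon-\zeta$, and count both $\delta$ and $\zeta$ as of order $\epsilon$. The zero of Eq. (19) is, to third order,

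$$
\begin{aligned}
g_1={}&\frac\delta3+\frac{\delta(2\delta+\zeta)}9+\Big[\frac1{18}-\frac{2\zeta(3)}9\Big]\delta^3+\Big[\frac5{144}-\frac{2\zeta(3)}9\Big]\delta^2\zeta-\frac{\delta\zeta^2}{216},\\
g_2={}&\frac{\delta\zeta}{12}+\frac{\delta\zeta(19\delta+10\zeta)}{144},\qquad g_3=\frac{\delta\zeta(6\zeta-7\delta)}{180}.
\end{aligned} \tag{20}
$$

Inserting this into Eq. (18) gives our main result,

$$
z=2-\frac\delta3-\frac{\delta^2}9+\frac{1-6l}{72}\,\delta\zeta+c_0\,\delta^3+c_1\,\delta^2\zeta+c_2\,\delta\zeta^2+O(\epsilon^4), \tag{21}
$$

with

$$
\begin{aligned}
c_0&=\tfrac29\zeta(3)-\tfrac1{18}=0.211568,\\
c_1&=\tfrac{205}{864}+\tfrac29\zeta(3)-\tfrac{19}{144}l-\tfrac1{48}r_X+\tfrac7{240}r_Y=0.234503,\\
c_2&=\tfrac{47}{432}-\tfrac5{72}l-\tfrac1{40}r_Y=0.054327 .
\end{aligned}
$$

The coefficients $c_1$ and $c_2$ are new. They drop out for periodic disorder ($\zeta=0$) and for the BFM ($\delta=0$). With the roughness (2), Eq. (21) becomes Eq. (3), whose $\epsilon^2$ term is that of Refs. [6,7].

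### B. Velocity exponent and related exponents

From Eqs. (2) and (3),

$$
d+\zeta-z=2-\tfrac49\epsilon+0.090980\,\epsilon^2-0.153400\,\epsilon^3+O(\epsilon^4).
$$

Eq. (1) then gives Eq. (4). Its linear term is the 1-loop result of Ref. [3].

Three further exponents depend on $z$ [4,7]. They describe the duration distribution $T^{-\alpha}$, the mean size $T^\gamma$ at fixed duration, and the characteristics $v\sim(f-f_c)^\beta$. Up to $O(\epsilon^4)$,

$$
\begin{aligned}
\alpha&=1+\frac{d+\zeta-2}z=2-\tfrac29\epsilon+0.02080\,\epsilon^2-0.07919\,\epsilon^3,\\
\gamma&=\frac{d+\zeta}z=2-\tfrac19\epsilon+0.05475\,\epsilon^2-0.11554\,\epsilon^3,\\
\beta&=\frac{z-\zeta}{2-\zeta}=1-\tfrac19\epsilon-0.04012\,\epsilon^2+0.03318\,\epsilon^3 .
\end{aligned} \tag{22}
$$

### C. Extrapolation to physical dimensions

The series must be resummed. For $\zeta$ we use the $[2/1]$ Padé approximant of Ref. [8]. The same approximant for $z$ is

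$$
z\approx2-\tfrac29\epsilon-\frac{0.043209\,\epsilon^2}{1+1.9683\,\epsilon}\,.
$$

**Table II.** Estimates of $z$ and ${\sf a}$. At each order, ${\sf a}$ is obtained by inserting $\zeta$ and $z$ into Eq. (1) without re-expanding. The last row is from Ref. [5]. There ${\sf a}$ was measured in $d=1$, and inferred from simulated exponents in $d=2,3$.

| | $z$, $d=3$ | $z$, $d=2$ | $z$, $d=1$ | ${\sf a}$, $d=3$ | ${\sf a}$, $d=2$ | ${\sf a}$, $d=1$ |
|---|---|---|---|---|---|---|
| 1 loop | 1.78 | 1.56 | 1.33 | 0.71 | 0.20 | −1.00 |
| 2 loops | 1.73 | 1.38 | 0.94 | 0.79 | 0.64 | 0.65 |
| 3 loops, Padé | 1.76 | 1.52 | 1.28 | 0.74 | 0.33 | −0.49 |
| Ref. [5] | 1.75 | 1.56 | 1.43 | 0.75 | 0.32 | −0.45(5) |

The 2-loop term moves ${\sf a}$ away from the simulations in $d=1$ and $d=2$, and gives it the wrong sign in $d=1$. The resummed 3-loop result removes this discrepancy. These extrapolations have no controlled error, however. In $d=1$ the approximants for $\zeta$ and $z$ are both too low by about $0.16$, and the two errors largely cancel in Eq. (1).

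## VI. Conclusion

We have calculated the dynamic exponent at depinning, and with it the exponent of the avalanche velocity distribution, to third order in $\epsilon$. The calculation is short because the BFM sums the cusp exactly. The remaining disorder then enters through Eq. (10) and a random mass. Through the mapping of Ref. [14], Eq. (3) also predicts the dynamic exponent of Manna sandpiles.

We have not calculated the full function ${\cal P}(\dot u)$ beyond one loop. Nor have we treated long-ranged elasticity. Eqs. (14) and (15) hold for any elastic kernel, so that case requires new values for the same integrals, together with the 3-loop roughness.

## Appendix A: The integrals

### 1. Method

Overall counter-terms do not depend on the infrared regulator [13]. We set $m=0$ and restrict one time scale to $\xi<1$. It is chosen so that the integral at fixed $\xi$ is infrared finite, and all subdivergences occur at fixed $\xi$.

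The graph is then $\Phi\int_0^1d\xi\,\xi^{3\kappa-1}$. Let $\phi$ be the sum of the analogous 2-loop amplitudes left by contracting a divergent 1-loop subgraph. Expand

$$
\Phi=\Phi_{-2}\kappa^{-2}+\Phi_{-1}\kappa^{-1}+\Phi_0,\qquad \phi=\phi_{-1}\kappa^{-1}+\phi_0+\phi_1\kappa .
$$

The 2-loop subgraphs contribute $Z\xi^\kappa$, where $Z$ is the pure pole that makes $\Phi\xi^{3\kappa}-\phi\,\xi^{2\kappa}/\kappa+Z\xi^\kappa$ finite. Integrating over $\xi$ gives

$$
\{\Gamma\}=\Big(\tfrac13\Phi_{-2},\ \tfrac12\phi_0-\tfrac23\Phi_{-1},\ \tfrac13\Phi_0-\tfrac12\phi_1\Big). \tag{A1}
$$

When $Z=0$ we may take $1/\xi$ to be a rate. A graph without subdivergence, equal to $Q\int d\xi/\xi$ in $d=4$, has $p_1=Q/3$.

Two parallel lines with times $sx$ and $s(1-x)$ have the measure $s^{\kappa-1}ds\,dx$. They act as one line of time $s\hat x$, where $\hat x=x(1-x)$.

Below, $a,b,c,p,\alpha$ denote rates, $B$ is the beta function, and $x,y$ run over $[0,1]$. Euler's constant cancels and is dropped. We use

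$$
\pi_0=\Gamma(\kappa)\!\int_x\hat x^{-\kappa}\simeq\frac1\kappa+2,\qquad \pi_1=\Gamma(\kappa)\!\int_x[x(2-x)]^{-\kappa}\simeq\frac1\kappa+2-2l,
$$

$$
\psi(p)=\ln(1+1/p)+\frac{\ln(1+p)}p\,.
$$

### 2. The graphs $M_i$

These have only 1-loop subdivergences.

**$M_1$.** Take $1/\xi$ to be the rate of the line joining the two bubbles. Then $\Phi=\pi_0\phi$, with

$$
\phi=\frac1{1-\kappa}\int_x\frac{\min(x,1-x)}{\hat x^{1+\kappa}}=2l+\kappa\Big(2l+2l^2+\frac{\pi^2}6\Big).
$$

**$M_3$ and $M_5$.** One argument of the minimum is a single line, of rate $b=1/\xi$. We use $\int_te^{-bt}\min(t,\theta)=(1-e^{-b\theta})/b^2$. The 2-loop graph $M$ then has the amplitude

$$
\phi_M=\frac{\pi_0-\pi_1}{\Gamma(2-\kappa)}=2l+\kappa(6l-2l^2).
$$

For $M_3$, the factor $e^{-b\theta}$ shifts one rate in each bubble. This gives $\Phi=(\pi_0+\pi_1)\phi_M$ and $\phi=2\phi_M$.

For $M_5$, the subtracted self-energy is $\Gamma(\kappa-1)b^{1-\kappa}$. Hence $\Phi=\phi/[\kappa(1-\kappa)]$, with

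$$
\phi=\frac1{1-\kappa}\int_xx^{-\kappa}(2-x)^{-1-\kappa}=l+\kappa\Big(l-l^2+\frac{\pi^2}{12}\Big).
$$

**$M_2$ and $M_6$.** Proceed as above, with $b=1$. The time $\theta$ runs through a bubble and a line of rate $p$, which contribute

$$
\frac\Pi p-\frac{\tilde\Pi}{p+1}=\frac{\Pi}{p(p+1)}+\frac{\Pi-\tilde\Pi}{p+1}.
$$

Here $\tilde\Pi$ integrates $1/[(a+1)c]$ for $M_2$, and $2/[(a+c+1)(a+1)]$ for $M_6$, with $a,c$ the rates in the bubble. In $d=4$, the difference $\Pi-\tilde\Pi$ equals $\psi(p)$ and $\psi(p/2)$, respectively. The remaining static line has the angular average $1/\max(p,1)$.

The first term has $\phi=\phi_M$ and $\Phi=\pi_0\phi_M$. The factor $p^{-\kappa}$ in $\Pi$ does not contribute, since $\int_0^\infty dp\,\ln p/[(p+1)\max(p,1)]=0$. The second term has no subdivergence, and gives

$$
\int_0^\infty\!dp\,\frac{\min(p,1)}{1+p}\,\psi(p)=2l+\frac{\pi^2}{12},
$$

$$
\int_0^\infty\!dp\,\frac{\min(p,1)}{1+p}\,\psi(p/2)=3\ln3-2l+\frac{\pi^2}{12}+2{\rm Li}_2(\tfrac14).
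$$

**$M_4$.** Let the two bubbles have total times $\xi y$ and $\xi(1-y)$, with fractions $x$ and $x'$ on line 1. Set $w=yx+(1-y)x'$. Then

$$
\phi=\frac2{1-\kappa}\int_x\min(x,1-x)\,\hat x^{\kappa-1}=4l+\kappa\Big(4l-4l^2-\frac{\pi^2}3\Big),
$$

$$
\Phi=\frac\phi\kappa+\int_y\frac{\chi(y)-2l}{\hat y},\qquad \chi(y)=\int_{xx'}\frac{\min(w,1-w)}{\hat w-\hat y(x-x')^2}.
$$

Integrate over $x-x'$ at fixed $w$, and substitute $w/(1-w)=e^{2s}$ and $y/(1-y)=e^{2t}$. This gives $dy/\hat y=2dt$ and

$$
\chi=2\cosh t\int_{-\infty}^\infty ds\,\frac{e^{-|s|}}{\cosh^2s}\,{\rm artanh}\,e^{-|t-s|}.
$$

For large $t_0$, the integral of $\cosh t\;{\rm artanh}\,e^{-|t-s|}$ over $|t|<t_0$ is $(1+t_0)\cosh s-s\sinh s$. The term in $t_0$ cancels the subtraction, which leaves

$$
\Phi-\frac\phi\kappa=8\int_0^\infty ds\,e^{-s}\,\frac{\cosh s-s\sinh s}{\cosh^2s}=\frac{\pi^2}3 .
$$

### 3. The graphs $K_i$

**$K_2$ and $K_7$.** Take $\xi=T$. Lines 1 and 2 contribute $\phi_KT^{1+\kappa}$, with $\phi_K=1/[\kappa(1-\kappa^2)]$. The modified line 0 contributes $\varphi\,T^{2\kappa-2}$, so that $\Phi=\phi_K\varphi$. The two cases are

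$$
K_2:\quad\varphi=\frac{B(\kappa,\kappa)}{1-\kappa},\quad\phi=2\phi_K+\varphi;
$$

$$
K_7:\quad\varphi=B(\kappa-1,\kappa),\quad\phi=(2-\kappa)\phi_K+\varphi .
$$

**$K_4$ and $K_5$.** Let line 0 have the rate $\alpha$. Line 1 has the rates $c$ and $p$, and line 2 has the rate $p$. The time integrals, symmetrized in $c$ and $p$, give

$$
q(\alpha)=\frac1{2\alpha^3}\Big[\frac1{cp}-\frac1{(\alpha+c)(\alpha+p)}\Big]. \tag{A2}
$$

Thus $K_4=\int q(\alpha)/a$, where $a$ is the static line. In $K_2$, lines 1 and 2 give $(\alpha T-1+e^{-\alpha T})/\alpha^3$, with $\alpha$ now their common rate. Integrating over $T$ produces the same function $q$, and shows that $K_2+2K_4=2I_1I_A$.

For $K_5$ the integrand is $[q(\alpha)-q(\alpha')]/(\alpha'-\alpha)$. The four lines are parallel, so we may symmetrize over their rates. The poles at $\alpha+c=0$ and its permutations then cancel. The result is a symmetric Laurent polynomial of degree $-6$. In each variable it has at most a double pole, and it vanishes at infinity. It is therefore proportional to the symmetrization of $1/(\alpha^2\alpha'^2cp)$. Both equal 1 when all rates are 1, so $K_5=J_2$.

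**$K_6$ and $K_8$.** These have three independent loop momenta, with rates $a,c,\alpha$. Define

$$
\Omega=\int\frac1{ac\alpha(a+c)(a+\alpha)(c+\alpha)},\qquad \Omega'=\int\frac1{a\alpha(a+\alpha)^2(a+c)(c+\alpha)}.
$$

The first has no subdivergence, and $Q=\pi^2/4$. For the second, $1/\xi=a+\alpha$ gives $\phi=1+4\kappa$ and $\Phi=\phi\,(1/\kappa+2-\pi^2/8)$.

The time integrals in $K_6$, followed by symmetrization, give

$$
K_6=\int\frac{a+c+\alpha}{\alpha^2ac(a+c)(a+\alpha)(c+\alpha)}=\frac{I_1^3+\Omega}3 .
$$

In $K_8$, line 1 has the Laplace transform $r(s)=-s/[c(c+s)(a+s)^2]$. Symmetrizing in $a$ and $\alpha$,

$$
K_8=\int\frac1{\alpha^2}\Big[\frac{2\alpha\,r(a)}{\alpha^2-a^2}+\frac{r(\alpha)}{a-\alpha}\Big]=-\frac34\Omega-\frac12\Omega' .
$$

**$K_1$ and $K_3$.** Write $(T-\rho)_+=T-\min(T,\rho)$. The term $T$ gives $I_1I_A$ for $K_1$, and $2J_1$ for $K_3$. It remains to subtract the terms with the minimum.

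For $K_1$, we have $\int_TT^{\kappa-2}\min(T,\rho)=\rho^\kappa/[\kappa(1-\kappa)]$. Take $\xi$ to be the total time on the two static lines. Then $\phi=\Gamma(\kappa)\Gamma(1-\kappa)/(1-\kappa)$, and

$$
\Phi=\frac{B(2\kappa,2-3\kappa)}{\kappa(1-\kappa)}\int_x\frac{|1-2x|^\kappa}{\hat x^{2\kappa}}=\frac{1+2\kappa+(3+\frac56\pi^2)\kappa^2}{2\kappa^2}.
$$

For $K_3$ the term with the minimum has no subdivergence. With $\tau=|1-2y|$, its coefficient $Q$ is

$$
N=\int_{xy}\int_0^\infty\frac{ds}s\,\frac{\min(1,s\tau)}{\hat x+s\hat y}=\int_{xy}\frac\tau{\hat y}\,\psi\Big(\frac{\tau\hat x}{\hat y}\Big). \tag{A3}
$$

The Mellin transform of $p\,\psi(p)$ is $\pi/[w(1-w)\sin\pi w]$. The integrals over $x$ and $y$ then factorize, and

$$
N=\int_{{\rm Re}\,w=1/2}\frac{dw}{2\pi i}\,\frac{\pi^{5/2}\,\Gamma(\frac{1+w}2)}{w(1-w)\sin^2(\pi w)\,\Gamma(w+\frac12)\,\Gamma(\frac{3-w}2)}\,.
$$

We close the contour to the right. The contribution of the pole at $w=n$ decays as $2^{-n}$, up to powers and logarithms. The poles $n=1,2,3$ give $(3-2l)^2+5+\pi^2/6$, $-19/18$ and $-2/45$. The next eight give, in units of $10^{-6}$, the values $7630$, $1693$, $-363$, $-135$, $31$, $15$, $-3$ and $-2$. The sum is $N=8.15785$.

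### 4. The graphs $C_2$ and $C_3$

In both cases we take $\xi=T$.

**$C_2$.** At fixed $T$, the tree of Eq. (11) equals $\phi_AT^{2\kappa-2}$, with

$$
\phi_A=\frac{2}{1-\kappa}\int_x\big[\hat x^{\kappa-1}-(1-x^2)^{\kappa-1}\big]=\frac{2(1-4^{\kappa-1})B(\kappa,\kappa)}{1-\kappa}.
$$

Thus $\Phi=\phi_A\phi_K$ and $\phi=\phi_A+3\phi_K$.

**$C_3$.** The only 1-loop subdivergence is $t_2,t_3\to0$, so $\phi=\phi_K$. Integrating over the overall scale of the tree gives $\Phi=\omega/[2\kappa(1+2\kappa)]$, where $\omega$ is the amplitude of the tree at unit spread.

If one fixes $|t_1-t_4|=1$ instead, the amplitude is a product of gamma functions. The two scales coincide at the subdivergence, so the difference can be evaluated in $d=4$:

$$
\omega=\frac{\Gamma(\kappa)\Gamma(1-\kappa)}{(1-\kappa)(1-2\kappa)}-2\kappa N',
$$

$$
N'=\int_0^1\frac{dx}{1+x}\int_0^\infty\frac{dt}t\,\frac{\ln(1+t)+\ln[\max(1,t)-\min(1,xt)]}{1+x+xt}.
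$$

Here $t=t_2$ and $xt=t_3$. The two logarithms are those of the spread for $t_1-t_4=-1$ and $+1$.

With $n=1/x$, write $N'=\int_1^\infty dn\,j(n)/(n+1)^2$. Then $j(1)=\pi^2/4+l\ln3+{\rm Li}_2(-2)$, and

$$
\begin{aligned}
j'(n)={}&\frac{\ln(n+1)}n+\frac1{n(2n+1)}\ln\frac{n(n+2)}{n^2-1}+\frac1{n+2}\ln\frac{2n+1}{n-1}\\
&+\Big[\frac1{n+1}+\frac1{n(n-1)}\Big]\ln\frac{n(n+2)}{2n+1}.
\end{aligned}
$$

After one integration by parts, only dilogarithms remain. They combine into

$$
N'=\frac{\pi^2}3-{\rm Li}_2(\tfrac14)+3\ln3-4l .
$$

## Appendix B: Check for a particle

Take $d=0$, $m=1$ and $\Delta(u)=e^{-g|u|}/g$, so that $\sigma=1$ and $g_k=g^k$. The force is an Ornstein-Uhlenbeck process in $u$. With $b_t$ a standard Brownian motion,

$$
dF=-gF\dot u\,dt+\sqrt{2\dot u}\,db_t,\qquad d\dot u=(v-\dot u)\,dt+dF .
$$

Let $H_k$ be the monic Hermite polynomials for the variance $1/g$. Define $\overline{\dot u^jH_k(F)}=v(v+1)\,k!\,n_{j,k}$. Stationarity gives $n_{1,k}=\delta_{k0}/(v+1)$ and, for $j\ge2$,

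$$
n_{j,k}-n_{j,k-1}=(v+j-1)\,n_{j-1,k}-g(k+1)\,n_{j,k+1}-\frac{gk}j\,n_{j+1,k},
$$

with $n_{j,-1}=0$. By energy balance, the mean lag is $\overline{\dot u^2}/v=(v+1)\,n_{2,0}$. Iteration yields

$$
n_{2,0}=1-g+(5+v)g^2-\big(50+\tfrac{39}2v+v^2\big)g^3+\dots
$$

Hence $\eta_R=1-g+6g^2-\frac{139}2g^3+\dots$

On the diagrammatic side, the terms in $g_1$ alone are given by the $n=-2$ theory [9]. In $d=0$ they are the Gaussian average of $1/(1-V)$ with variance $-g$, namely $1-g+3g^2-15g^3$. Further, $D=3$, and the last column of Table I gives $X=45$ and $Y=19/2$. The 2-loop coefficient is $3+3=6$, and the 3-loop coefficient is $15+45+\frac{19}2=\frac{139}2$. Both agree with the recursion.

## Appendix C: Check for the cusp

Apply a uniform source $\lambda m^2$ during a long interval $[0,\Theta]$. To first order in $v$, the generating function is $1+v\Theta Z$. The coefficient of $\lambda^2$ in $Z$, per unit volume, is $\sigma_R$.

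Consider the static solution of $H\tilde u=\sigma\tilde u^2+\lambda m^2+\mu\delta_x$. Let $U_{\lambda\mu}$ be its value at $x$, and let $Z_{\lambda\mu}=m^2\int_y\tilde u_y$.

Insert the vertex $\int_{t'<t}\hat u_t\hat u_{t'}e^{\mu(u_t-u_{t'})}$, with $\hat u=-\partial_t\tilde u$. Both times must lie near $0$ or near $\Theta$, where the integrands are total derivatives. The three possible placements add up to

$$
\delta Z=U_{\lambda0}\,(U_{\lambda\mu}-U_{0\mu})\,(Z_{\lambda0}-Z_{\lambda\mu}).
$$

Since $\partial_\lambda U=\partial_\mu Z$, the order $\lambda^2$ gives

$$
\delta\sigma_R=-\Delta_n\big\langle h_x\,[\mu^n]\,Z_{0\mu}\,\partial_\mu Z_{0\mu}\big\rangle .
$$

The first three Taylor coefficients of $Z_{0\mu}$ are $h_x$, $\sigma\int_yh_yG_{xy}^2$ and $2\sigma^2\int_{yz}h_yG_{xy}G_{yz}G_{zx}^2$. At $V=0$ the fourth is $\sigma^3(J_0+4J_1)$. Attaching the $V$-line as in Section IV, we find the 3-loop terms

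$$
\begin{aligned}
\frac{\delta\sigma_R}\sigma={}&-g_1g_2\,(4I_1^3+36I_1I_A+42J_0+104J_1+8J_2+16J_3)\\
&-5g_3\,(2I_1I_A+J_0+4J_1).
\end{aligned}
$$

Their simple poles, multiplied by $3/4$, are $-[\frac{87}2+24\zeta(3)]\,g_1g_2$ and $-\frac{35}4g_3$. These are the coefficients in Eq. (19).
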